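# Sharp diameter bounds for the eigenvalues of quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy, Kurasov, Malenová and Mugnolo showed that the diameter $D$ alone does not control the spectral gap of a metric graph. They gave non-optimal bounds involving also the total length $L$ or the number of edges $E$. We find the exact maximum of every eigenvalue for every pair $(L,D)$, and all maximisers of the gap. We find the exact minimum of the gap for every pair $(E,D)$, and the unique minimiser. We also replace the known linear upper bounds in terms of $E$ or the Betti number by logarithmic bounds, which for the gap are optimal up to an additive constant.

## 1. Introduction

A *graph* $G$ is a compact connected metric graph with finitely many edges. Loops and multiple edges are allowed. It has total length $L$, diameter $D$, $E$ edges, $V$ vertices and Betti number $\beta=E-V+1$. The Laplacian with continuity and Kirchhoff conditions has eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. We write $k_j=\sqrt{\lambda_j}$, so that $k_jD$ is scale invariant. Subdividing an edge changes nothing, so "$E$ edges" may be read as "at most $E$ edges".

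A *pumpkin* consists of two vertices joined by parallel edges of equal length. The number of these edges is its *multiplicity*. A *pumpkin chain* is a sequence of pumpkins glued end to end.

### 1.1 Previous results

Kennedy, Kurasov, Malenová and Mugnolo [KKMM, Example 5.1 and Theorem 5.10] proved that $k_1D$ can be arbitrarily small and arbitrarily large. See [M] for a recent account. The best quantitative results I know are the following.

**Diameter and length.** Put $t=L/D$. Then
$$k_1D\le \pi\sqrt{4t-3}\quad\text{[KKMM, Theorem 7.1]},\qquad k_1D<\sqrt{24\,t}\quad\text{[BKKM]}. \tag{1}$$
An estimate in terms of $D$ and $L$ also appears in the thesis [Lu], whose full text I have not seen.

Logarithmic growth is to be expected from the general inequalities for distances between sets in [CGY, FT]. The metric graph analogue of the inequality in [FT], applied to two balls of radius $1/(2k_1)$, gives $k_1D\le\log t+\log\log t+2.386\ldots+o(1)$. The optimal *lower* bound in terms of $L$ and $D$ is due to Kennedy [K].

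**Diameter and combinatorial data, upper bounds.** The known bounds are linear:

- $k_1D\le 2\pi E$ [KKMM, Remark 6.3];
- $k_1D\le\pi(V+2)/2$ [BCJ];
- $k_jD\le\pi(j+\beta)$ [DKMPT, Theorem 5.2], extending the result of [R] for trees.

**Diameter and number of edges, lower bounds.** The bound in [KKMM, Remark 6.3] is $k_1D\ge\pi/E$. The order $E^{-1/2}$ follows from [BKM, Corollary 3.6]. Combining [K] with the length–diameter inequality of [ACCGM] gives $k_1D\ge(2-o(1))/\sqrt E$. Finding the optimal constants and optimisers for each $E\ge2$ is posed as an open problem in [KKMM, Remark 6.3].

### 1.2 New results

For $a\ge3$ let $N=N(a)$ be the least positive integer with $2N+1\ge a$. Put $q_0=0$ and
$$q_n=\sqrt{\frac{a\,n(n+1)}{a-2n-1}}\qquad(1\le n<N).$$
Define
$$d(a)=\pi+2\sum_{n=1}^{N-1}\Big(\arctan\frac{n+1}{q_n}-\arctan\frac n{q_n}\Big),$$
$$\ell(a)=\pi+2\sum_{n=1}^{N-1}\Big((n+1)\arctan\frac{n+1}{q_n}-n\arctan\frac n{q_n}\Big).$$
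We show below that $\ell/d$ is an increasing bijection $[3,\infty)\to[1,\infty)$. Hence a function $\Phi$ on $[1,\infty)$ is defined by
$$\Phi\big(\ell(a)/d(a)\big)=d(a).$$

Let $P_a$ be the pumpkin chain with multiplicities $1,2,\dots,N,\dots,2,1$ and the following edge lengths. The two pumpkins of multiplicity $n<N$ have edge length $\arctan(q_n/n)-\arctan(q_{n-1}/n)$. The middle one has edge length $\pi-2\arctan(q_{N-1}/N)$.

Finally, put $\alpha_n=\arcsin\frac1{2n+1}$.

**Theorem A (diameter and length).** *For every graph and every $j\ge1$,*
$$k_jD\le j\,\Phi(L/D).$$

1. *Equality is attained for every $j$ and all $L\ge D>0$. An extremal graph consists of $j$ rescaled copies of $P_a$ glued end to end, where $\ell(a)/d(a)=L/D$.*
2. *For $j=1$ the extremal graphs are, up to scaling, exactly $P_a$ and the graphs obtained from it by finitely many identifications of points at the same distance from one fixed end.*
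3. *As $t\to\infty$, $\ \Phi(t)=\log t+\log\log t+C+o(1)$, where*
$$C=\frac\pi2+\log2+\sum_{n\ge1}\Big(2\alpha_n-\log\frac{n+1}n\Big)=2.245\ldots$$

For example, $P_4$ is the equilateral chain with multiplicities $1,2,1$, and $\Phi(4/3)=3\arccos\frac13\approx3.69$. The bounds (1) give about $4.80$ and $5.66$.

Next let $A:[0,\infty)\to[0,\infty)$ be the piecewise linear function with $A(m)=\alpha_1+\dots+\alpha_m$ at integers $m\ge0$. It is increasing and concave.

**Theorem B (diameter and Betti number or number of edges).** *For every graph and every $j\ge1$,*
$$k_jD\le j\pi+2jA(\beta/j)\le j\big(\pi+\log(1+\beta/j)\big).$$

1. *If $\beta\le j$, the first bound equals $j\pi+2\beta\arcsin\frac13$, and it is attained.*
2. *For all $j$ and $\beta$, some graph with Betti number at most $\beta$ has $k_jD\ge j\big(1+\log(1+\beta/j)\big)$.*
3. *For every $E\ge1$,*
$$\log E<\sup\{k_1D: G\text{ has }E\text{ edges}\}\le\pi+\log E .$$

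For real $n\ge1$ put $\tau(n)=2\arctan(n^{-1/2})$. Define
$$\gamma(E)=\begin{cases}2\tau(E-1),&E\ge3\text{ odd},\\ \tau(E)+\tau(E-2),&E\ge4\text{ even},\\ \tau(2)+\tau(1),&E=2.\end{cases}$$

**Theorem C (the minimum for given diameter and number of edges).** *Every graph with $E\ge2$ edges satisfies*
$$k_1D\ge\gamma(E).$$
*Equality holds for exactly one graph up to scaling. With the normalisation $k_1=1$, it is the following.*

- *For $E\ge3$, let $(n_+,n_-)=(E-1,E-1)$ if $E$ is odd, and $(n_+,n_-)=(E,E-2)$ if $E$ is even. Two vertices $v_\pm$ are joined by an edge of length $\gamma(E)/2$, and $v_\pm$ carries $n_\pm/2$ loops of length $\tau(n_\pm)$.*
- *For $E=2$, it is the lasso with loop length $\tau(2)$ and tail length $(\pi+\tau(2))/2$.*

Note that $\gamma(E)\sim4/\sqrt E$. Theorem C solves the minimisation half of the open problem in [KKMM] completely. Theorem B(3) solves the maximisation half only up to an additive constant; I do not determine that supremum exactly.

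The reduction to a weighted Sturm–Liouville problem is an idea of [KKMM, Section 5], and phase shifts along pumpkin chains appear in the examples of [BCJ]. The new step in Theorems A and B is to use the Riccati variable of the eigenfunction as the independent variable. The optimisation over integer weights then becomes pointwise. For Theorem C we pass to nodal domains, as in [KKMM, K], and cut them into shortest-path trees, a standard device (cf. [ACCGM]). We then prove a sharp inequality for rooted trees.

## 2. The one-dimensional problem

Let $\rho$ be a step function on $[0,D]$ with positive integer values. Let $0=\mu_0(\rho)<\mu_1(\rho)<\cdots$ be the eigenvalues of $-(\rho u')'=\mu\rho u$ with Neumann conditions. The Rayleigh quotient of this problem is $\int\rho u'^2/\int\rho u^2$.

**Lemma 1.** *Let $x\in G$ and $S=\operatorname{dist}(x,\cdot)$, and suppose $\max S=D$. Put $\rho(s)=\#S^{-1}(s)$. Then $\rho$ is a step function with positive integer values, $\int_0^D\rho=L$, and $\lambda_j(G)\le\mu_j(\rho)$ for all $j$.*

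*Proof.* The function $S$ maps $G$ onto $[0,D]$. It is piecewise linear, with finitely many pieces and slopes $\pm1$. Hence $\int_G g\circ S=\int_0^D g\rho$ for integrable $g$. The injective linear map $u\mapsto u\circ S$ from $H^1(0,D)$ to $H^1(G)$ therefore preserves Rayleigh quotients. Apply the min–max principle. ∎

For $k>0$, make the Prüfer substitution $u=R\cos\theta$, $-\rho u'/k=R\sin\theta$ in the equation $-(\rho u')'=k^2\rho u$ with $u'(0)=0$. It gives
$$\theta'=k\big(\rho\cos^2\theta+\rho^{-1}\sin^2\theta\big),\qquad\theta(0)=0. \tag{2}$$
By Sturm's oscillation theorem [Z, Chapter 4], $k^2=\mu_j(\rho)$ if and only if $\theta(D)=j\pi$.

Suppose this holds. Since $\theta$ is strictly increasing, the points where $\theta\in\frac\pi2\mathbb Z$ divide $[0,D]$ into $2j$ open intervals, which we call *quarters*. On each quarter, $q=|\tan\theta|$ is a monotone bijection onto $(0,\infty)$. By (2),
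$$k\,ds=\frac{\rho}{\rho^2+q^2}\,|dq|. \tag{3}$$

Conversely, we can prescribe $\rho$ as a function of $q$. Take integers $1=n_0<n_1<\dots<n_p$ and thresholds $0=q_0<q_1<\dots<q_p<q_{p+1}=\infty$. Let $\nu(q)=n_i$ on $[q_i,q_{i+1})$.

Let $P(\nu)$ be the pumpkin chain with multiplicities $n_0,\dots,n_p,\dots,n_0$ and edge lengths
$$\arctan\frac{q_{i+1}}{n_i}-\arctan\frac{q_i}{n_i}\quad(i<p),\qquad \pi-2\arctan\frac{q_p}{n_p}\quad(i=p).$$
The diameter of a pumpkin chain is the distance between its ends. Thus
$$D(P(\nu))=2\int_0^\infty\frac{\nu\,dq}{\nu^2+q^2}=\pi+2\sum_{i=1}^p\Big(\arctan\frac{n_i}{q_i}-\arctan\frac{n_{i-1}}{q_i}\Big), \tag{4}$$
$$L(P(\nu))=2\int_0^\infty\frac{\nu^2\,dq}{\nu^2+q^2}=\pi+2\sum_{i=1}^p\Big(n_i\arctan\frac{n_i}{q_i}-n_{i-1}\arctan\frac{n_{i-1}}{q_i}\Big). \tag{5}$$

**Lemma 2.** *If $G$ consists of chains $P(\nu_1),\dots,P(\nu_j)$ glued end to end, then $\lambda_j(G)=1$.*

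*Proof.* Let $S$ be the distance from one end, and let $\rho$ be as in Lemma 1. By (3) and the choice of edge lengths, the solution of (2) with $k=1$ increases by exactly $\pi$ across each $P(\nu_i)$. Hence $\mu_j(\rho)=1$.

The space $H^1(G)$ is the direct sum of two subspaces: the functions $u\circ S$, and the functions whose sum over each level set of $S$ is zero. They are orthogonal both in $L^2$ and for the Dirichlet form. The first subspace contributes the eigenvalues $\mu_i(\rho)$.

Functions in the second subspace vanish at all vertices and on all pumpkins of multiplicity one. Every other edge is shorter than $\pi$. So the second subspace contributes only eigenvalues greater than $1$. ∎

## 3. Proof of Theorem A

### 3.1 The pointwise optimisation

Fix $a\ge3$. For integers $n\ge1$ put
$$f_n(q)=\frac{an-n^2}{n^2+q^2}.$$
Clearing denominators shows that $f_{n+1}(q)-f_n(q)$ has the sign of
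$$q^2(a-2n-1)-a\,n(n+1).$$
This is negative if $n\ge N$, and has the sign of $q-q_n$ if $n<N$. Moreover $q_1<\dots<q_{N-1}$.

Put $q_N=\infty$ and $\nu_a(q)=n$ on $[q_{n-1},q_n)$. Then, apart from finitely many $q$, the integer $\nu_a(q)$ is the unique maximiser of $n\mapsto f_n(q)$.

We have $P_a=P(\nu_a)$. By (4) and (5), this chain has diameter $d(a)$ and length $\ell(a)$. Therefore
$$F(a):=2\int_0^\infty\max_{n\ge1}f_n(q)\,dq=a\,d(a)-\ell(a)>0. \tag{6}$$
Inserting $\nu_b$ in place of the maximiser gives
$$a\,d(b)-\ell(b)\le F(a)\qquad(a,b\ge3). \tag{7}$$

### 3.2 The function $\Phi$ and part 3

The functions $d$ and $\ell$ are continuous, because $q_n\to\infty$ as $a\downarrow2n+1$. Also $d(3)=\ell(3)=\pi$. The subtraction formula for the arctangent gives
$$d(a)=\pi+2\sum_{n<N}\arctan\frac{w(s_n)}{2\sqrt{n(n+1)}},\qquad s_n=\frac{2n+1}a,$$
where
$$w(s)=\frac{2\sqrt{1-s}}{2-s}=\sqrt{1-\frac{s^2}{(2-s)^2}}.$$
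The function $w$ is strictly decreasing on $[0,1]$, so $d$ is strictly increasing. Also $0\le1-w(s)\le s^2$.

Put $t(a)=\ell(a)/d(a)$. By (6), $t(a)<a$. Suppose $b>a$ and $t(b)\le t(a)$. Then (7) gives
$$d(b)(a-t(a))\le d(b)(a-t(b))\le d(a)(a-t(a)),$$
contradicting $d(b)>d(a)$. So $t$ is strictly increasing.

Since $\alpha_n=\arctan\frac1{2\sqrt{n(n+1)}}$, the mean value theorem gives
$$\pi+2\sum_{n<N}\alpha_n-d(a)=\sum_{n<N}(1-w(s_n))\Big(\frac2{2n+1}+O(n^{-3})\Big).$$
The error terms total $O(a^{-2}\log a)$. The main term is a Riemann sum of mesh $2/a$. As $a\to\infty$ it converges to the following integral, in which we substitute $s=1-v^2$:
$$\int_0^1\frac{1-w(s)}s\,ds=\int_0^1\Big(\frac2{1+v^2}-\frac2{1+v}\Big)dv=\frac\pi2-2\log2 .$$
Since $N\sim a/2$, we obtain $d(a)=\log a+C+o(1)$.

Inequality (7) says that $F(a)\ge F(b)+(a-b)d(b)$. Since $d$ is continuous, it follows that $F'=d$. Hence $F(a)=a(\log a+C-1)+o(a)$, and $\ell(a)=a\,d(a)-F(a)\sim a$.

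Thus $t(a)\sim a/\log a$. In particular, $t$ maps $[3,\infty)$ bijectively onto $[1,\infty)$, so $\Phi$ is well defined. Moreover $\log a=\log t+\log\log t+o(1)$, which proves part 3.

### 3.3 The inequality and part 1

Let $x$ be one of two points realising the diameter. Take $S$ and $\rho$ from Lemma 1, and put $k=\sqrt{\mu_j(\rho)}\ge k_j$. Choose $a$ with $t(a)=L/D$. By (3) and (6),
$$k(aD-L)=\int_0^D(a-\rho)\,k\,ds=\sum_{\text{quarters}}\int_0^\infty\frac{a\rho-\rho^2}{\rho^2+q^2}\,dq\le jF(a). \tag{8}$$
This reads $kD\,(a-t(a))\le j\,d(a)(a-t(a))$. Hence
$$k_jD\le kD\le j\,d(a)=j\,\Phi(L/D).$$

By Lemma 2, $j$ copies of $P_a$ glued end to end have $k_j=1$. Their diameter is $j\,d(a)$ and their length is $j\,\ell(a)$. This proves part 1.

### 3.4 Part 2

Identifying points of $P_a$ at the same distance from one end preserves $L$ and $D$. It does not decrease $\lambda_1$, because it shrinks the form domain. So all the listed graphs are extremal.

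Conversely, let $G$ be extremal for $j=1$, scaled so that $k_1=1$. Then $k=1$ and equality holds in (8). Hence $\rho=\nu_a(q)$ almost everywhere on both quarters. By (3), $\rho$ agrees almost everywhere with the multiplicity function of $P_a$.

Let $u$ be the eigenfunction for $\mu_1(\rho)$. The function $u\circ S$ has mean zero and Rayleigh quotient $\lambda_1(G)$, so it is an eigenfunction of $G$.

Take $z\in G$ with $s=S(z)\in(0,D)$. Let $i(z)\ge1$ and $o(z)$ be the numbers of directions at $z$ in which $S$ decreases and increases, respectively. Kirchhoff's condition reads $i(z)u'(s-)=o(z)u'(s+)$. The flux $\rho u'$ is continuous, and it is nonzero on $(0,D)$ because $0<\theta<\pi$ there. Therefore
$$\frac{i(z)}{\rho(s-)}=\frac{o(z)}{\rho(s+)}.$$

If $\rho$ jumps at $s$, then $\rho(s-)$ and $\rho(s+)$ are consecutive integers, hence coprime. So $\rho(s-)$ divides $i(z)$. Since $\sum_{S(z)=s}i(z)=\rho(s-)$, the level set $S^{-1}(s)$ is a single point. The levels $0$ and $D$ are single points too, the latter because $\rho(D-)=1$.

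At all other levels, $i(z)=o(z)$. So the part of $G$ between two consecutive single-point levels just found is a union of edge-disjoint paths along which $S$ increases. It is therefore a pumpkin with finitely many identifications of points at equal levels. ∎

## 4. Proof of Theorem B

### 4.1 The upper bound

Let $x,y$ realise the diameter, and regard them as vertices. Denote the edge lengths by $l_e$. Consider all choices $l'_e\in[0,l_e]$ for which every simple path from $x$ to $y$ has $l'$-length at least $D$. They form a nonempty compact set. Pick one minimising $\sum_e l'_e$, and contract the edges with $l'_e=0$. Call the resulting graph $H$.

We have $\beta(H)\le\beta$ and $\operatorname{dist}_H(x,y)=D$. There is a map $G\to H$ that collapses a subinterval of length $l_e-l'_e$ in each edge. Pulling functions back along it preserves the Dirichlet integral and does not decrease the $L^2$ norm. By min–max, $\lambda_j(G)\le\lambda_j(H)$.

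By minimality, every edge of $H$ lies on a shortest path from $x$ to $y$. So $S=\operatorname{dist}_H(x,\cdot)$ has maximum $D$ and is monotone on each edge. In the notation of §3.4, every vertex $v\ne x,y$ has $i(v),o(v)\ge1$, and hence $|o(v)-i(v)|\le\deg v-2$.

Let $\rho$ be the weight that Lemma 1 gives for $H$, made right-continuous. Its jump at $s$ is $\sum_{S(v)=s}(o(v)-i(v))$. Its total variation on $(0,D)$ is therefore at most
$$\sum_{v\ne x,y}(\deg v-2)=2\beta(H)+2-\deg x-\deg y\le2\beta. \tag{9}$$

Put $k=\sqrt{\mu_j(\rho)}\ge k_j(G)$. Let $I$ be a quarter, and let $m$ and $M$ be the least and greatest values of $\rho$ on $I$. The difference
$$\frac{n+1}{(n+1)^2+q^2}-\frac n{n^2+q^2}$$
has the sign of $q^2-n(n+1)$. Its integral over $q>\sqrt{n(n+1)}$ equals $\alpha_n$. So (3) gives
$$k|I|\le\int_0^\infty\max_{m\le n\le M}\frac{n}{n^2+q^2}\,dq=\frac\pi2+\sum_{n=m}^{M-1}\alpha_n\le\frac\pi2+A(M-m).$$
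By (9), the numbers $M-m$ for the $2j$ quarters sum to at most $2\beta$. Since $A$ is concave and increasing,
$$kD\le j\pi+2jA(\beta/j).$$

Finally, $2\alpha_n\le2\operatorname{artanh}\frac1{2n+1}=\log\frac{n+1}n$. So $2A(x)\le\log(1+x)$ at the integers, and then for all $x\ge0$ by concavity of the logarithm.

### 4.2 Sharpness

**Part 1.** Take $\beta$ copies of the chain $P(\nu)$ with $p=1$, $n_1=2$, $q_1=\sqrt2$, together with $j-\beta$ intervals of length $\pi$. Glue them end to end. By Lemma 2 and (4), the result has $k_j=1$ and $D=j\pi+2\beta\alpha_1$.

**A family of chains.** Fix an integer $K\ge1$, and put $m_i=\lceil K/i^2\rceil$ for $1\le i\le\lceil\sqrt K\rceil$. Let $1=n_0<\dots<n_p=K$ be the distinct values of the $m_i$. Take the thresholds $q_r=\sqrt{n_{r-1}n_r}$, and call the resulting chain $Q_K$.

Put $\varepsilon_r=\log(n_r/n_{r-1})$. By (4) and the inequality $\operatorname{sech}x\ge1-x^2/2$,
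$$D(Q_K)=\pi+2\sum_r\int_0^{\varepsilon_r/2}\operatorname{sech}x\,dx\ge\pi+\log K-\frac1{24}\sum_r\varepsilon_r^3 .$$

The $\varepsilon_r$ are the numbers $\log(m_i/m_{i+1})$ for those $i$ with $m_i>m_{i+1}$. For these $i$ the values $m_{i+1}$ are distinct. Also $m_i\le(1+1/i)^2m_{i+1}+1$, so
$$\log\frac{m_i}{m_{i+1}}\le2\log\Big(1+\frac1i\Big)+\log\Big(1+\frac1{m_{i+1}}\Big).$$
Minkowski's inequality now gives
$$\sum_r\varepsilon_r^3\le27\sum_{i\ge1}\log^3(1+1/i)\le27\big(\log^32+\zeta(3)-1\big)<14.5 .$$
Hence
$$D(Q_K)>\log K+2.53 .$$

The Betti number of $Q_K$ is at most $K-1+2\sum_{i\ge2}K/i^2\le2.3K-1$. There are at most $2K-1$ pumpkins, so there are at most $5K$ edges. The chain $Q_1$ is a single edge.

**Part 2.** Take $K=\max\{1,\lfloor(1+\beta/j)/2.3\rfloor\}$, so that $K\ge(1+\beta/j)/4.6$. Glue $j$ copies of $Q_K$ end to end. The result has Betti number at most $\beta$, and $k_j=1$ by Lemma 2. The claim follows since $\log4.6<1.53$.

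**Part 3.** For the lower bound use $Q_K$ with $K=\max\{1,\lfloor E/5\rfloor\}\ge E/10$, and note that $\log10<2.53$.

For the upper bound, if $V\ge2$ then $1+\beta\le E$ and §4.1 applies. A single loop has $k_1D=\pi$. If $V=1$ and $E\ge2$, let $l_1,l_2$ be the two largest loop lengths. Then $D=(l_1+l_2)/2$, and $k_1\le2\pi/(l_1+l_2)$ by [KKMM, proof of Theorem 4.2]. So $k_1D\le\pi$. ∎

## 5. Proof of Theorem C

The function $g(n)=-\tau'(n)=1/(\sqrt n\,(1+n))$ is positive, strictly decreasing and convex. So $\tau$ is strictly decreasing and strictly convex. We will use the values
$$\tau(1)=\pi/2,\qquad\tau(2)=1.2309\ldots,\qquad\tau(4)=0.9272\ldots$$

### 5.1 Rooted trees

**Lemma 3.** *Let $T$ be a metric tree with a root of degree one and $n$ other leaves. Let $h$ be its height, that is, the largest distance from the root. Let $\mu(T)$ be its lowest eigenvalue with a Dirichlet condition at the root and standard conditions elsewhere. Then $h\sqrt{\mu(T)}\ge\tau(n)$.*

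*Proof.* Scale so that $\mu(T)=1$. Define
$$J_n(q)=\int_0^q\min\Big\{\frac1{1+\sigma^2},\frac n{n^2+\sigma^2}\Big\}\,d\sigma .$$
The second expression gives the minimum for $\sigma\le\sqrt n$, and the first for $\sigma\ge\sqrt n$. Hence $J_n(\infty)=\tau(n)$.

The function $m\mapsto(1+m^2\sigma^2)/m$ is convex, so
$$J_n(np)=\int_0^p\min\Big\{\frac n{1+n^2\sigma^2},\frac1{1+\sigma^2}\Big\}d\sigma=\int_0^p\min_{1\le m\le n}\frac m{1+m^2\sigma^2}\,d\sigma .$$
Thus $J_n(np)$ is nonincreasing in $n$. Given $n_i\ge1$ and $q_i\ge0$, apply this with $p=\max_i q_i/n_i$ to get
$$J_{\sum n_i}\Big(\sum q_i\Big)\le\max_iJ_{n_i}(q_i). \tag{10}$$

Let $u$ be the ground state, which is positive away from the root. For a point $z$ on an edge, let $T_z$ be the subtree beyond $z$. Let $n(z)$ be its number of leaves other than $z$, and $h(z)$ its height. Put $q(z)=u'(z)/u(z)$, with the derivative taken away from the root. Then $q\ge0$, because $u'(z)=\int_{T_z}u$.

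We claim that $J_{n(z)}(q(z))\le h(z)$, and prove this by moving from the leaves towards the root.

- At a leaf, both sides are zero.
- Along an edge, $q$ increases at rate $1+q^2$. So the left side increases at rate at most $1$, while the right side increases at rate $1$.
- At a vertex, the values of $n$ on the outgoing edges add up. So do the values of $q$, by Kirchhoff's condition. The new height is the largest of the old heights. So (10) preserves the claim.

At the root $q\to\infty$, which gives $\tau(n)\le h$. ∎

### 5.2 Nodal domains

Scale $G$ so that $k_1=1$, and let $\psi$ be a corresponding real eigenfunction. Let $\Omega$ be a connected component of $\{\psi\ne0\}$. Complete it by adding a separate *boundary vertex* of degree one at each open end. Let $\delta$ be the distance to the set of boundary vertices, and let $r=\max\delta$.

We cut $\Omega$ as follows. There are finitely many points at which $\delta$ decreases in more than one direction. At each of them, keep one such direction attached, together with all directions in which $\delta$ increases. Detach each remaining direction, so that it ends in a leaf.

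Every point now has a unique descending path to a boundary vertex. The result is therefore a forest. Each of its trees is rooted at one boundary vertex and has height at most $r$.

On this forest $\psi$ vanishes at the roots and has Rayleigh quotient $1$. So some tree $T$ has $\mu(T)\le1$. If $T$ has $n$ leaves other than its root, Lemma 3 gives
$$r\ge\tau(n). \tag{11}$$

We need more precise information in one situation.

**Lemma 4.** *Suppose $\Omega$ contains exactly one vertex $v$ of $G$ of degree greater than one, and $\deg v=n+1\ge3$.*

(a) *If $r=\tau(n)$, then $\Omega$ has exactly one boundary vertex, and every loop contained in $\Omega$ has length $\tau(n)$.*

(b) *If $n$ is odd and $\Omega$ contains no leaf of $G$, then $r>\frac12\big(\tau(n-1)+\tau(n+1)\big)$.*

*Proof.* We first record an elementary fact. For real $m>1$, $c\in(0,\pi/2)$ and $b\in[0,\pi/2)$,
$$\cot c\le m\tan b\quad\Longrightarrow\quad b+c\ge\tau(m),\ \text{ with equality only if }b=c. \tag{12}$$
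This is clear if $b+c\ge\pi/2$. Otherwise $\Pi=\tan b\tan c$ lies in $[1/m,1)$, and the AM–GM inequality gives $\tan(b+c)\ge2\sqrt\Pi/(1-\Pi)$. Hence $b+c\ge2\arctan\sqrt\Pi\ge\tau(m)$, and equality forces $b=c$.

In both parts we may assume $r<\pi/2$. The domain $\Omega$ is made up of two kinds of pieces:

- $z\ge1$ arcs from $v$ to boundary vertices, of lengths $c=c_1\le\dots\le c_z$;
- $n+1-z$ *arms*, of lengths $b_i$, each of which is a pendant edge or half of a loop.

Put $b=r-c\ge0$. The maximum of $\delta$ is $c+b_i$ on an arm and $(c+c_i)/2$ on an arc. Hence
$$b_i\le b,\qquad c_i-\frac\pi2\le b-\Big(\frac\pi2-r\Big)<b. \tag{13}$$

The outgoing derivative of $\psi/\psi(v)$ at $v$ is $\tan b_i$ on an arm. On an arc it is $-\cot c_i=\tan(c_i-\pi/2)$. So Kirchhoff's condition reads
$$\cot c=\sum_i\tan b_i+\sum_{i=2}^z\tan\Big(c_i-\frac\pi2\Big). \tag{14}$$
The right side has $n$ terms, each at most $\tan b$.

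(a) We have $\cot c\le n\tan b$ and $b+c=\tau(n)$. By (12), $b=c=\tau(n)/2$, and so $\cot c=n\tan b$. Every term on the right of (14) must then equal $\tan b$. By (13), $z=1$ and all $b_i=b$.

(b) Suppose the conclusion fails. Then $r\le\frac12(\tau(2)+\tau(4))<3\pi/8$, so $\frac\pi2-r\ge\frac r3\ge\frac b3$.

The arms come in pairs and $n+1$ is even, so $z\ge2$. By (13),
$$\tan\Big(c_2-\frac\pi2\Big)\le\tan\frac{2b}3\le\frac23\tan b .$$
Thus (14) gives $\cot c\le(n-\frac13)\tan b$, and (12) gives $r\ge\tau(n-\frac13)$.

For $n\ge3$ we have $g(n-1)/g(n+\frac13)\le\sqrt{5/3}\cdot\frac{13}9<2$. Since $g$ is convex and decreasing,
$$\tau(n-\tfrac13)-\tau(n+1)\ge\tfrac43\,g(n+\tfrac13)>\tfrac23\,g(n-1)\ge\tau(n-1)-\tau(n-\tfrac13).$$
So $r\ge\tau(n-\frac13)>\frac12(\tau(n-1)+\tau(n+1))$, a contradiction. ∎

### 5.3 The lower bound and uniqueness

Choose a component $\Omega_\pm$ of each of the sets $\{\pm\psi>0\}$. Let $r_\pm$, $T_\pm$ and $n_\pm$ be as in §5.2. A path from $\Omega_+$ to $\Omega_-$ must leave $\Omega_+$ before it enters $\Omega_-$. So (11) gives
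$$D\ge r_++r_-\ge\tau(n_+)+\tau(n_-). \tag{15}$$

Let $B$ be the set of vertices of degree at least three in $T_+$ or $T_-$. These are distinct vertices of $G$, and their degree $\deg_T$ in the tree is at most their degree in $G$. Counting leaves gives
$$n_++n_-=2+\sum_{v\in B}(\deg_Tv-2)\le2+2E-2|B|. \tag{16}$$
Equality holds only if every vertex of $G$ lies in $B$ and keeps its full degree.

**Case 1: $n_+,n_-\ge2$.** Then $|B|\ge2$. So $n_++n_-\le2E-2$, and $E\ge3$. If $n_++n_-=2E-2$, then $G$ has exactly two vertices $v_\pm\in\Omega_\pm$, of degrees $n_\pm+1$.

If $E$ is odd, (15) and convexity give $D\ge2\tau(E-1)=\gamma(E)$.

If $E$ is even and $\min(n_+,n_-)\le E-2$, convexity gives $D\ge\tau(E-2)+\tau(E)=\gamma(E)$. The only other possibility for even $E$ is $n_+=n_-=E-1$. Then Lemma 4(b) applies to both domains and gives $D>\gamma(E)$.

Suppose $D=\gamma(E)$. By strict monotonicity and strict convexity, $(n_+,n_-)$ is the pair in the theorem, up to order, and $r_\pm=\tau(n_\pm)$. By Lemma 4(a), $v_\pm$ carries $n_\pm/2$ loops of length $\tau(n_\pm)$. The one remaining edge joins $v_+$ to $v_-$. The value of $D$ forces its length to be $\gamma(E)/2$.

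**Case 2: one of $n_\pm$ equals $1$, say $n_-=1$, and $n_+\le2E-2$.** By (15), $D\ge\tau(1)+\tau(2E-2)$.

If $E\ge3$, then
$$\tau(1)-\tau(2)>\tau(2)-\tau(4)\ge\tau(2E-4)-\tau(2E-2).$$
Hence $D>\tau(2)+\tau(2E-4)\ge\gamma(E)$, the last step by convexity.

If $E=2$, we get $D\ge\gamma(2)$. Suppose equality holds, so that $n_+=2$ and $r_+=\tau(2)$. A graph with two edges is an interval, a circle, a figure eight or a lasso. The first three have $k_1D=\pi>\gamma(2)$. So $G$ is a lasso, and its vertex of degree three lies in $\Omega_+$.

By Lemma 4(a), $\Omega_+$ has only one boundary vertex. It therefore contains the whole loop, which has length $\tau(2)$. The value of $D$ determines the length of the tail.

**Case 3: $n_-=1$ and $n_+\ge2E-1$.** Here $|B|\ge1$, so equality holds in (16). Thus $G$ has a single vertex $v$, and $\psi(v)\ne0$.

On each loop, average $\psi$ with its reflection, and then keep one half of the loop. This gives an eigenfunction with eigenvalue $1$ on a star $G^*$ with $E$ edges and the same diameter as $G$. In particular $k_1(G^*)\le1$.

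The star has more than one vertex, so after rescaling it falls under Case 1 or Case 2. It is not one of the extremal graphs found there. Hence $D\ge k_1(G^*)D(G^*)>\gamma(E)$.

### 5.4 Attainment

The graphs in Theorem C have diameter $\gamma(E)$. Put $b_\pm=\tau(n_\pm)/2$, so that $n_\pm\tan b_\pm=\cot b_\pm$.

For $E\ge3$, identify the middle edge with $[-b_-,b_+]$ and take the function $\sin x$ on it. On each loop, take the multiple of the cosine centred at the midpoint of the loop that makes the function continuous. Kirchhoff's condition at $v_\pm$ is exactly $n_\pm\tan b_\pm=\cot b_\pm$.

For the lasso, do the same with $n_+=2$ and the tail identified with $[-\pi/2,b_+]$.

In each case $1$ is an eigenvalue, so $k_1D\le\gamma(E)$. By §5.3, equality holds. ∎
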